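\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\head}[1]{\par\medskip\noindent\underline{\textsc{#1}}}
\newcommand{\pf}{\par\smallskip\noindent\textsc{Proof.} }
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}
\newcommand{\cB}{\mathcal{B}}

\title{\bf PT Symmetry and the Half Twist:\\ A Short Derivation of the $C$-Operators of the XXZ Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korff and Weston constructed an inner product which makes the quantum group invariant XXZ chain Hermitian, and showed that the associated $C$-operator is the half-twist braid times an explicit phase in each spin sector. We give an elementary, self-contained proof of this theorem, including quasi-Hermiticity and the formula for the dual operator $C'$. The braid formula follows by induction on the length of the chain, from a comparison of one component of two highest weight vectors. The argument works directly at roots of unity and determines the phase together with its sign.
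\end{abstract}

\section{Introduction}

A Hamiltonian $H\neq H^*$ generates a unitary time evolution if it is Hermitian for some other inner product $\langle x,y\rangle_\eta=\langle x,\eta y\rangle$. It is then called quasi-Hermitian. For $PT$-symmetric systems one usually describes $\eta$ through the operator $C=P\eta$, where $P$ is parity. Closed formulae for $C$ are rare.

Korff and Weston \cite{KW} found such a formula for the spin-chain \cite{Alc,PS}
\begin{equation}\label{H}
H=\frac12\sum_{k=1}^{N-1}\Big\{\sigma^x_k\sigma^x_{k+1}+\sigma^y_k\sigma^y_{k+1}+\frac{q+q^{-1}}2(\sigma^z_k\sigma^z_{k+1}-1)\Big\}+\frac{q-q^{-1}}4(\sigma^z_1-\sigma^z_N),
\end{equation}
with $N\ge2$ and $q=e^{i\pi/r}$, in the two regimes
\[
\text{(I)}\quad r\text{ an integer}\ \geq3,\qquad\qquad\text{(II)}\quad r\text{ real},\ r>N.
\]
In regime (I) the state space has to be reduced first. They define $\eta$ by a sum over path states, show that it makes $H$ Hermitian, and prove that in the sector of spin $j$
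\begin{equation}\label{main}
C=q^{\frac{N(N-4)}4+j(j+1)}\,\cB ,
\end{equation}
where $\cB$ represents the half twist of $N$ strands. They also evaluate $C'=R\eta$, with $R$ the spin reversal, and show that $C$ and $C'$ are commuting involutions. We shall reprove all of this in both regimes, that is, Proposition 4.1, Theorems 5.1 and 5.2, Lemma 5.1 and Section 5.2 of \cite{KW}.

The original proof starts from the explicit action of the Temperley-Lieb algebra on paths. Quantum Schur-Weyl duality and the irreducibility of the path representations then show that $C$ is proportional to $\cB$. To find the constant, $\cB^2$ is evaluated for generic $q$ in a second, diagrammatic model of these representations, and a limit is taken. This gives the square of the constant, and its sign is assigned by a choice of branch. The results are reviewed in \cite{K}. The later work \cite{MRRS} proves reality of the spectrum for all real $q+q^{-1}$, by means of a different inner product.

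A second route leads through the general theory of quantum groups. The product of $P$ with the right-hand side of (\ref{main}) is a form of Drinfeld's unitarized $R$-matrix \cite{D}. Wenzl \cite{W} used that matrix to prove positivity of Kirillov's inner product \cite{Ki} at roots of unity; see \cite{CP} for an account. This route covers all Lie types, but requires the universal $R$-matrix, the ribbon element and the theory of negligible modules \cite{A}. For two tensor factors, the relation between braiding and $q\to q^{-1}$ which underlies (\ref{main}) goes back to the symmetries of $q$-Clebsch-Gordan coefficients in \cite{KR}. Tingley's formula for the $R$-matrix \cite{T} is a general result of the same kind.

Our proof uses only linear algebra and Schur's lemma. On a path state $C$ acts as $PT$. Both $PT$ and $\cB$ commute with the quantum group generators, so it suffices to compare them on highest weight vectors. Such a vector is determined by its component with first spin up, and only one term of the last strand's crossings contributes to this component. Hence each added site changes the constant by a power of $q$ which can be read off. No representation of the Temperley-Lieb algebra has to be computed, identified or shown to be irreducible, and $q$ stays fixed throughout.

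Three of the devices we use are borrowed. Describing singular vectors by a leading component is standard, and is used in a closely related setting in \cite{T}. Building the half twist one strand at a time is also standard; see e.g.\ \cite{ST}. The description of the discarded states through the nilpotent raising operator is due to Pasquier and Saleur \cite{PS}. What we need from each is proved below.

Sections 2 and 3 introduce the operators and their symmetries. Section 4 treats the path states, the reduction and $\eta$. Section 5 contains the formulae for $C'$ and $C$, and Section 6 a summary. An appendix, not used in the proofs, checks that our reduced generators are the matrices written down in \cite{KW}.

\section{The spin-chain and its algebras}

We write $q^x=e^{i\pi x/r}$ and $[x]=(q^x-q^{-x})/(q-q^{-1})$, so that $[x]>0$ for $0<x<r$. Let $V=\mathbb C^2$ have the spin basis $v_+,v_-$. Besides its Hermitian product $\langle\cdot,\cdot\rangle$, antilinear in the first argument, $V^{\otimes n}$ carries the symmetric \emph{bilinear} form $(\cdot,\cdot)$ for which the spin basis is orthonormal. Transposes $A^t$ and orthogonal complements always refer to the bilinear form.

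\subsection{Temperley-Lieb and Hecke generators}

Put $\omega=q^{-1/2}v_+\otimes v_--q^{1/2}v_-\otimes v_+$, and let $E_k$ act on the sites $k,k+1$ by $x\mapsto-(\omega,x)\,\omega$. Then
\[
H=\sum_{k=1}^{N-1}E_k,\qquad E_k^t=E_k,\qquad E_k^2=-[2]E_k .
\]
The Hecke generator $B_k=q^{-1}+E_k$ therefore has the inverse $q+E_k$. On its two sites it acts by
\begin{equation}\label{B}
\begin{gathered}
v_\pm\otimes v_\pm\mapsto q^{-1}v_\pm\otimes v_\pm,\qquad v_+\otimes v_-\mapsto v_-\otimes v_+,\\
v_-\otimes v_+\mapsto v_+\otimes v_-+(q^{-1}-q)\,v_-\otimes v_+ .
\end{gathered}
\end{equation}

\head{Definition 2.1} \textsc{[half twist].} \emph{On $V^{\otimes n}$ let $\cB_n=\beta_1\beta_2\cdots\beta_{n-1}$, where $\beta_k=B_kB_{k-1}\cdots B_1$ and empty products are $1$. We write $\cB=\cB_N$.}\medskip

Regarding $\cB_n$ as an operator on the first $n$ sites of a longer chain, we have
\begin{equation}\label{rec}
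\cB_{n+1}=B_1B_2\cdots B_n\,\cB_n .
\end{equation}
Indeed, by induction $\cB_{n+1}=\cB_n\beta_n=B_1\cdots B_{n-1}\cB_{n-1}B_n\beta_{n-1}$, and $\cB_{n-1}$ commutes with $B_n$ because they act on different sites.

\subsection{Quantum group generators}

On $V^{\otimes n}$ let $S^z=\frac12\sum_i\sigma^z_i$ and
\begin{equation}\label{S}
S^\pm=\sum_{i=1}^n(q^{\sigma^z/2})^{\otimes(i-1)}\otimes\sigma^\pm\otimes(q^{-\sigma^z/2})^{\otimes(n-i)},\qquad (S^\pm)^t=S^\mp .
\end{equation}
We call a linear or antilinear operator \emph{invariant} if it commutes with $S^+$, $S^-$ and $S^z$. On two sites these three operators annihilate $\omega$, and by transposition $(\omega,\cdot)$ vanishes on their images. Hence $E_k$, $B_k$ and $\cB_n$ are invariant.

\section{Discrete symmetries on the lattice}

\head{Definition 3.1} \textsc{[parity, spin and time reversal].} \emph{The linear operator $P$ reverses the order of the tensor factors, and the linear operator $R$ exchanges $v_+$ and $v_-$ at every site. The antilinear operator $T$ is complex conjugation in the spin basis.}\medskip

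Conjugation by any of these inverts the diagonal factors in (\ref{S}), and $R$ also exchanges $\sigma^+$ and $\sigma^-$. Moreover $PT\omega=RT\omega=-\omega$. It follows that $PT$ is invariant and that
\begin{equation}\label{sym}
RT\,S^\pm=S^\mp RT,\qquad RT\,E_k=E_k\,RT,\qquad PT\,E_k=E_{N-k}\,PT,
\end{equation}
the last relation holding on $V^{\otimes N}$. Note also that $(x,y)=\langle Tx,y\rangle$ and $(RTx,RTy)=\overline{(x,y)}$.

\section{The quasi-Hermiticity operator $\eta$}

\subsection{Path states}

A path of length $n$ is a sequence $p=(j_0,\dots,j_n)$ with $j_0=0$, $j_k\ge0$ and $j_{k+1}=j_k\pm\frac12$. We call it \emph{admissible} if $2j_k+1<r$ for all $k<n$. No condition is put on the end point $j=j_n$.

An admissible path labels vectors $\ket{p,m}\in V^{\otimes n}$ with $S^z=m=-j,-j+1,\dots,j$. We call their span the \emph{multiplet} of $p$, and set $\ket{p,m}=0$ for $|m|>j$. The vectors are defined recursively, starting from the number $1$ for $n=0$. Suppose that $2j+1<r$, and let $p^\pm$ be the extension of $p$ to $j\pm\frac12$, with $p^-$ omitted if $j=0$. For $M=-j-\frac12,\dots,j+\frac12$ put
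\[
a=j+\tfrac12+M,\qquad b=j+\tfrac12-M,\qquad u_\pm=\ket{p,M\mp\tfrac12}\otimes v_\pm ,
\]
and define
\begin{equation}\label{CG}
\begin{aligned}\ket{p^+,M}&=c\,u_++s\,u_-,\\ \ket{p^-,M}&=s\,u_+-c\,u_-,\end{aligned}
\qquad c=q^{-b/2}\sqrt{\frac{[a]}{[2j+1]}},\quad s=q^{a/2}\sqrt{\frac{[b]}{[2j+1]}} .
\end{equation}
If $ab=0$, the first line gives the one nonzero vector among $u_\pm$ and the second gives zero. These are the Clebsch-Gordan coefficients of \cite[Section 4.1]{KW}, with the same signs. We verify their familiar properties.

\head{Lemma 4.1}. \emph{The path states of length $n$ are orthonormal for $(\cdot,\cdot)$. If $p$ ends at $j$, then}
\begin{align}
RT\ket{p,m}&=(-1)^{\frac n2-j}\ket{p,-m},\label{RT}\\
S^\pm\ket{p,m}&=\sqrt{[j\mp m][j\pm m+1]}\;\ket{p,m\pm1}.\label{spin}
\end{align}
\pf We use induction on $n$. Since $q^{-b}[a]+q^a[b]=[a+b]$, we have $c^2+s^2=1$. So (\ref{CG}) is an orthogonal change of basis in (multiplet of $p$)${}\otimes V$, which proves orthonormality. The substitution $M\to-M$ exchanges $a$ and $b$, and so takes $(c,s)$ to $(\bar s,\bar c)$. Thus a step up keeps the sign in (\ref{RT}) and a step down reverses it, as required.

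By (\ref{RT}) and (\ref{sym}) it suffices to prove (\ref{spin}) for $S^+$. If $b=0$, then $u_-=0$ and $S^+u_+=0$. Otherwise let a prime denote the shift $M\to M+1$. The induction hypothesis gives
\[
S^+u_+=q^{-\frac12}\sqrt{[a][b]}\,u_+',\qquad S^+u_-=q^{\frac{a-b+1}2}u_+'+q^{\frac12}\sqrt{[a+1][b-1]}\,u_-' .
\]
Using $q^{-1}[a]+q^a=[a+1]$ and $q^{-1}[b]-q^{-b}=[b-1]$ in the coefficient of $u'_+$, we obtain
\begin{align*}
S^+(c\,u_++s\,u_-)&=\sqrt{[a+1][b]}\,(c'u_+'+s'u_-'),\\
S^+(s\,u_+-c\,u_-)&=\sqrt{[a][b-1]}\,(s'u_+'-c'u_-').
\end{align*}
This is (\ref{spin}) for $p^\pm$.\done

Write $(p,m|$ for the functional $(\ket{p,m},\cdot\,)$. The set $\{S^+,S^-,S^z\}$ preserves each multiplet and is closed under transposition, so the projection $\sum_m\ket{p,m}(p,m|$ is invariant. Since $2j<r$, (\ref{spin}) shows that each multiplet is irreducible. For an invariant linear operator $A$, Schur's lemma therefore gives
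\begin{equation}\label{schur}
(p',m'|A\ket{p,m}=\delta_{jj'}\,\delta_{mm'}\,A_{p'p},
\end{equation}
where $j,j'$ are the end points of $p,p'$ and $A_{p'p}$ does not depend on $m$.

\subsection{Reduction of the state space}

In regime (I) let $\Gamma$ be the set of paths of length $N$ with $2j_k+1<r$ for all $k\le N$. In regime (II) let it be the set of all paths of length $N$. In both cases the paths in $\Gamma$ are admissible.

\head{Definition 4.1} \textsc{[reduction].} \emph{The reduced state space $W=\bigoplus_jW_j$ is the span of the states $\ket{p,m}$ with $p\in\Gamma$, graded by the end point $j$. The reduction of an operator $A$ on $V^{\otimes N}$ is}
\[
\widehat A=\Pi A|_W,\qquad \Pi=\sum_{p\in\Gamma,\,m}\ket{p,m}(p,m| .
\]

The projection $\Pi$ is invariant and has kernel $W^\perp$. In regime (II) we have $W=V^{\otimes N}$, so all hats can be dropped and the next lemma is trivial. In regime (I) the projection is needed. For example, if $r=N=3$ then $W=\omega\otimes V$, whereas $E_2(\omega\otimes v_+)=v_+\otimes\omega\notin W$. We must therefore check that reduction respects products, a fact which \cite{KW} takes from the literature.

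\head{Lemma 4.2}. \emph{If $A$ and $A'$ are invariant, then $\widehat{AA'}=\widehat A\,\widehat{A'}$.}
\pf Consider regime (I). The summands $X_i$ of $S^+$ in (\ref{S}) obey $X_i^2=0$ and $X_lX_i=q^2X_iX_l$ for $i<l$. Hence
\[
(S^+)^r=\prod_{t=1}^r(1+q^2+\dots+q^{2t-2})\sum_{i_1<\dots<i_r}X_{i_1}\cdots X_{i_r}=0,
\]
and no Jordan block of $S^+$ is longer than $r$.

Let $W^{(n)}$ be the reduced space for $n$ sites and $Y_n$ its orthogonal complement. By (\ref{CG}), $W^{(n)}\otimes V$ is the orthogonal sum of $W^{(n+1)}$ and a sum $K$ of multiplets of dimension $r$. Thus $Y_{n+1}=(Y_n\otimes V)\oplus K$, with $Y_0=0$. On $Y_n\otimes V$ the operator $S^+$ is block triangular with diagonal blocks $q^{\mp1/2}S^+|_{Y_n}$, so its nullity at most doubles. On $K$ its nullity is $\dim K/r$. By induction $S^+$ has at most $\dim Y_n/r$ Jordan blocks on $Y_n$. All of them must then have length exactly $r$. In particular
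\[
\ker S^+\cap W^\perp=(S^+)^{r-1}W^\perp,\qquad\text{whereas}\qquad (S^+)^{r-1}W=0 .
\]
Now let $z=\ket{p,j}$ be the top state of a multiplet in $W$. Then $(1-\Pi)A'z=(S^+)^{r-1}y$ for some $y$, so
\[
\Pi A(1-\Pi)A'z=(S^+)^{r-1}\Pi Ay=0 .
\]
Applying powers of $S^-$ shows that $\Pi A(1-\Pi)A'$ vanishes on all of $W$.\done

\subsection{Construction of $\eta$}

\head{Definition 4.2} \textsc{[Korff-Weston].} \emph{The quasi-Hermiticity operator is given by}
\[
\eta\,x=\sum_{e}\langle Te,x\rangle\,Te=\sum_e(e,x)\,Te,
\]
\emph{where $e$ runs over the states $\ket{p,m}$ with $p\in\Gamma$.}\medskip

Thus $\eta$ is Hermitian and vanishes on $W^\perp$. By Lemma 4.1,
\begin{equation}\label{etaT}
\eta\,x=Tx\qquad\text{for every real linear combination $x$ of the path states in $W$.}
\end{equation}

\head{Proposition 4.1}. \emph{The form $\langle\cdot,\cdot\rangle_\eta$ is positive definite on $W$, with the path states as an orthonormal basis. In this basis each $\widehat E_k$ is real and symmetric. Hence $\widehat E_k$ and $\widehat H$ are Hermitian for this product, that is,}
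\begin{equation}\label{etaE}
\langle x,\eta E_ky\rangle=\langle x,E_k^*\eta y\rangle,\qquad \langle x,\eta Hy\rangle=\langle x,H^*\eta y\rangle\qquad(x,y\in W).
\end{equation}
\emph{Furthermore $\eta S^\pm=(S^\mp)^*\eta$ and $[\eta,S^z]=0$.}
\pf For path states $\langle e',\eta e\rangle=(e',e)$, which gives the first claim. The matrix of $\widehat E_k$ is (\ref{schur}) with $A=E_k$, and is symmetric because $E_k^t=E_k$. If $p$ and $p'$ have the same end point, the two signs from (\ref{RT}) cancel, and (\ref{sym}) gives
\[
\overline{(p',m|E_k\ket{p,m}}=(p',-m|E_k\ket{p,-m}.
\]
These matrix elements do not depend on $m$, so they are real. Since $\eta\Pi=\eta$, Hermiticity of $\widehat E_k$ and $\widehat H$ is the same as (\ref{etaE}).

By (\ref{spin}) and (\ref{etaT}), $\eta S^\pm e=TS^\pm e=(S^\mp)^*Te=(S^\mp)^*\eta e$ for each path state $e\in W$. Both $\eta S^\pm$ and $(S^\mp)^*\eta$ vanish on $W^\perp$. The argument for $S^z$ is the same.\done

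\section{The two $C$-operators}

\head{Definition 5.1} \textsc{[Korff-Weston].} \emph{Set $C=P\eta$ and $C'=R\eta$.}\medskip

By (\ref{etaT}) these linear operators act on the path states in $W$ as $PT$ and $RT$ do.

\subsection{$C'$ and the quantum group}

\head{Theorem 5.1}. \emph{In both regimes, if $p\in\Gamma$ ends at $j$, then}
\begin{equation}\label{Cp}
C'\ket{p,m}=(-1)^{\frac N2-j}\ket{p,-m}.
\end{equation}
\emph{In particular $C'$ preserves $W$ and $C'^2=1$ on $W$. With $\delta_{S^z,m}$ the projection onto $S^z=m$,}
\[
C'|_{W_j}=(-1)^{\frac N2-j}\sum_{\substack{0\le m\le j\\ j-m\in\mathbb Z}}\frac{[j-m]!}{[j+m]!}\;\frac{(S^-)^{2m}\delta_{S^z,m}+(S^+)^{2m}\delta_{S^z,-m}}{2^{\delta_{0,m}}} .
\]
\pf Equation (\ref{Cp}) is (\ref{RT}). The last formula follows because (\ref{spin}) gives
$(S^\mp)^{2m}\ket{p,\pm m}=\frac{[j+m]!}{[j-m]!}\ket{p,\mp m}$ for $0\le m\le j$.\done

\subsection{$C$ and the half twist}

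We come to the main step. Define $F:V^{\otimes(n+1)}\to V^{\otimes n}$ by
\[
F(v_+\otimes y_++v_-\otimes y_-)=y_+ .
\]

\head{Lemma 5.1}. \emph{The map $F$ is injective on $\ker S^+$. For any $z=x\otimes v_++x'\otimes v_-$,}
\begin{equation}\label{F}
F\,PT\,z=PT\,x,\qquad F\,\cB_{n+1}z=q^{-\frac n2-S^z}\cB_n\,x .
\end{equation}
\pf For $y=v_+\otimes y_++v_-\otimes y_-$ we have $FS^+y=q^{1/2}S^+y_++q^{-S^z}y_-$. So $S^+y=0$ and $y_+=0$ force $y_-=0$.

The first identity in (\ref{F}) is immediate. By (\ref{B}), the left spin after a crossing can be up only if the right spin before it was up. In that term the other spin moves one site to the right, with the factor $q^{-(1+\sigma^z)/2}$. Hence the only term of $B_1\cdots B_n$ which survives $F$ carries an up spin from the last site to the first, and
\[
FB_1\cdots B_n(x\otimes v_++x'\otimes v_-)=q^{-\frac n2-S^z}x .
\]
Now use (\ref{rec}).\done

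\head{Theorem 5.2}. \emph{Put $\chi_{n,j}=q^{\frac{n(n-4)}4+j(j+1)}$. In both regimes}
\begin{equation}\label{CB}
C|_{W_j}=\chi_{N,j}\,\cB|_{W_j} .
\end{equation}
\emph{After reduction $\widehat C|_{W_j}=\chi_{N,j}\widehat\cB|_{W_j}$, and $\widehat\cB$ is the word of Definition 2.1 in the reduced generators $\widehat B_k=q^{-1}+\widehat E_k$. The operator $\widehat C$ commutes with $S^\pm$ and $S^z$, and}
\begin{equation}\label{inv}
\widehat C^{\,2}=1,\qquad[\widehat C,\widehat{C'}]=0,\qquad \widehat C\widehat E_k=\widehat E_{N-k}\widehat C .
\end{equation}
\pf We show by induction on $n$ that every admissible path $p$ of length $n$ with end point $j$ satisfies
\begin{equation}\label{key}
PT\ket{p,m}=\chi_{n,j}\,\cB_n\ket{p,m}.
\end{equation}
The case $n=N$ gives (\ref{CB}), and the case $n=0$ is trivial.

Assume (\ref{key}) for $p$, and let $z=\ket{p^\pm,j\pm\frac12}$ be the top state of an admissible extension. By (\ref{CG}), $z=\gamma\ket{p,\mu}\otimes v_++x'\otimes v_-$ for some $x'$, where
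\[
\gamma=1,\quad\mu=j\quad\text{for }p^+,\qquad\qquad \gamma=\frac{q^{j}}{\sqrt{[2j+1]}},\quad\mu=j-1\quad\text{for }p^- .
\]
Lemma 5.1 and the induction hypothesis give
\[
F\,PTz=\bar\gamma\,\chi_{n,j}\,\cB_n\ket{p,\mu},\qquad F\,\cB_{n+1}z=\gamma\,q^{-\frac n2-\mu}\,\cB_n\ket{p,\mu}.
\]
Both $PTz$ and $\cB_{n+1}z$ lie in $\ker S^+$, where $F$ is injective. Therefore $PTz=\lambda\,\cB_{n+1}z$ with
\[
\lambda=\frac{\bar\gamma}\gamma\,q^{\frac n2+\mu}\chi_{n,j}=
\begin{cases}
q^{\frac n2+j}\,\chi_{n,j}=\chi_{n+1,j+\frac12}&\text{for }p^+,\\[2pt]
q^{\frac n2-j-1}\,\chi_{n,j}=\chi_{n+1,j-\frac12}&\text{for }p^- .
\end{cases}
\]
The other path states of the multiplet are real multiples of the vectors $(S^-)^lz$. Since $PT$ and $\cB_{n+1}$ commute with $S^-$, this proves (\ref{key}) for $p^\pm$.

Applying $\Pi$ to (\ref{CB}) and using Lemma 4.2 gives the reduced formula. By (\ref{schur}) for $A=\cB$, the operator $\widehat C$ preserves $j$ and $m$, and acts on the path label by a matrix independent of $m$. So it commutes with $S^z$, with $S^\pm$ by (\ref{spin}), and with $\widehat{C'}$ by (\ref{Cp}).

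For the product $\langle\cdot,\cdot\rangle_\eta$, the adjoint of $\widehat B_k$ is $q+\widehat E_k$ by Proposition 4.1, and this is its inverse by Lemma 4.2. As $|\chi_{N,j}|=1$, it follows that $\widehat C$ is unitary. It is also Hermitian for this product, since $\eta C=\eta P\eta$ is a Hermitian matrix. Hence $\widehat C^{\,2}=1$.

Finally, $\widehat{PT}\widehat E_k=\widehat E_{N-k}\widehat{PT}$ by (\ref{sym}) and Lemma 4.2. The real span of the path states is preserved by $\widehat E_k$, and on it $\widehat C=\widehat{PT}$. This gives the last relation in (\ref{inv}).\done

\section{Conclusions}

Both $C$-operators have been obtained from the recursion (\ref{CG}). Each step down of a path contributes a sign to $C'$, and the step from $n$ to $n+1$ sites contributes $q^{n/2+j}$ or $q^{n/2-j-1}$ to the constant in $C$. The same induction serves for roots of unity and for $r>N$. In the latter regime no reduction occurs, and the involution properties read $P\eta P=R\eta R=\eta^{-1}$.

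The argument also sharpens two points of \cite{KW}. The sign of $\chi_{N,j}$ is derived along with the rest of the formula. Moreover, at a root of unity (\ref{CB}) holds as an identity between maps $W_j\to V^{\otimes N}$, before the result is projected back to the reduced space.

\appendix
\section{The reduced generators in the path basis}

In \cite{KW} the reduced representation is specified by the formula
\begin{equation}\label{RSOS}
\widehat E_k\ket{p,m}=-\delta_{j_{k-1},j_{k+1}}\sum_{j'=j_{k-1}\pm\frac12}(-1)^{j_k-j'}\frac{\sqrt{[2j_k+1][2j'+1]}}{[2j_{k-1}+1]}\,\ket{p',m},
\end{equation}
where $p'$ is $p$ with $j_k$ replaced by $j'$, and terms with $p'\notin\Gamma$ are omitted. We check that this agrees with Definition 4.1.

By (\ref{schur}) and the orthogonality of (\ref{CG}), a matrix element of $E_k$ vanishes unless the two paths agree from position $k+1$ on. It then equals the matrix element between the paths cut off at that position. So consider paths of length $k+1$. Here $E_k=-\kappa^t\kappa$, where $\kappa(x\otimes y)=(\omega,y)\,x$ contracts the last two sites. The map $\kappa$ intertwines $S^\pm$ and $S^z$, and sends the multiplet of $p$ into that of $p^\circ=(j_0,\dots,j_{k-1})$. Schur's lemma gives
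\[
\kappa\ket{p,m}=\delta_{j_{k-1},j_{k+1}}\,w_\pm\ket{p^\circ,m}\qquad\text{for }j_k=j_{k-1}\pm\tfrac12 .
\]
Take $j_{k-1}=j_{k+1}=m=j$. Two applications of (\ref{CG}) show that the component of $\ket{p,j}$ along $\ket{p^\circ,j}$ is, for the upper and the lower sign respectively,
\[
\frac{q^{2j+\frac12}\,v_-\otimes v_+-q^{-\frac12}[2j+1]\,v_+\otimes v_-}{\sqrt{[2j+1][2j+2]}},\qquad
-q^{-\frac12}\sqrt{\frac{[2j]}{[2j+1]}}\;v_-\otimes v_+ .
\]
Pairing with $\omega$ yields $w_\pm=\mp\sqrt{[2j+1\pm1]/[2j+1]}$. Formula (\ref{RSOS}) now follows from $(p',m|E_k\ket{p,m}=-(\kappa\ket{p',m},\kappa\ket{p,m})$.

\begin{thebibliography}{99}
\bibitem{KW} C. Korff and R. Weston, PT symmetry on the lattice: the quantum group invariant XXZ spin-chain, \emph{J. Phys. A} 40 (2007) 8845--8872, arXiv:math-ph/0703085.
\bibitem{Alc} F. C. Alcaraz, M. N. Barber, M. T. Batchelor, R. J. Baxter and G. R. W. Quispel, Surface exponents of the quantum XXZ, Ashkin-Teller and Potts models, \emph{J. Phys. A} 20 (1987) 6397--6409.
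\bibitem{PS} V. Pasquier and H. Saleur, Common structures between finite systems and conformal field theories through quantum groups, \emph{Nucl. Phys. B} 330 (1990) 523--556.
\bibitem{K} C. Korff, Turning the quantum group invariant XXZ spin-chain Hermitian: a conjecture on the invariant product, arXiv:0709.3631.
\bibitem{MRRS} A. Morin-Duchesne, J. Rasmussen, P. Ruelle and Y. Saint-Aubin, On the reality of spectra of $U_q(sl_2)$-invariant XXZ Hamiltonians, arXiv:1502.01859.
\bibitem{D} V. G. Drinfeld, Quasi-Hopf algebras, \emph{Leningrad Math. J.} 1 (1990) 1419--1457.
\bibitem{W} H. Wenzl, $C^*$ tensor categories from quantum groups, \emph{J. Amer. Math. Soc.} 11 (1998) 261--282.
\bibitem{Ki} A. A. Kirillov, Jr., On an inner product in modular tensor categories, \emph{J. Amer. Math. Soc.} 9 (1996) 1135--1169.
\bibitem{CP} S. Ciamprone and C. Pinzari, Quasi-coassociative $C^*$-quantum groupoids of type $A$ and modular $C^*$-categories, arXiv:1506.02619.
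\bibitem{A} H. H. Andersen, Tensor products of quantized tilting modules, \emph{Comm. Math. Phys.} 149 (1992) 149--159.
\bibitem{KR} A. N. Kirillov and N. Yu. Reshetikhin, Representations of the algebra $U_q(sl(2))$, $q$-orthogonal polynomials and invariants of links, in \emph{Infinite Dimensional Lie Algebras and Groups}, World Scientific (1989) 285--339.
\bibitem{T} P. Tingley, A formula for the $R$-matrix using a system of weight preserving endomorphisms, arXiv:0711.4853; A half-twist type formula for the $R$-matrix of a symmetrizable Kac-Moody algebra, arXiv:0810.0088.
\bibitem{ST} N. Snyder and P. Tingley, The half-twist for $U_q(\mathfrak g)$ representations, arXiv:0810.0084.
\end{thebibliography}

\end{document}
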